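\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\op}{\mathbf{D}}
\newcommand{\ret}{\op^{-1}_{\textup{ret}}}
\newcommand{\fr}{\mathbf{F}}
\newcommand{\mon}{\mathbf{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\RS}{\textup{\textbf{(R)}}}

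\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{counterexample}[theorem]{Counterexample}

\begin{document}

\noindent{\bf\Large
Robust finite codimension stability of\\
\rule{0pt}{18pt}time-periodic hyperbolic equations\\
\rule{0pt}{18pt}(via red-shift along rays)\par}
\vskip 10mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract:}
We consider time-periodic linear symmetric hyperbolic operators on a ball with outflow boundary. We prove that such an operator and all nearby ones are finite codimension stable if and only if the frequency decays exponentially along its generalized rays. Nothing is assumed about the multiplicities of the characteristics or the rank of the boundary matrix. This replaces a pointwise sufficient condition of Reiterer by an exact criterion. An example shows that the criterion is no longer necessary if only the lower order terms are varied.

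\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Motivation}

A discretely self-similar solution, such as Choptuik's spacetime \cite{Ch}, is time-periodic in similarity coordinates. Linearizing about it leads to the question: \emph{Which time-periodic hyperbolic equations have only finitely many independent solutions, modulo those that decay?}

Reiterer \cite[Theorem 6.1]{Re} proved this property, called finite codimension stability, for symmetric hyperbolic operators on $\R\times\text{(ball)}$ with outflow boundary. His main hypothesis is a pointwise positivity condition on the first derivatives of the principal part. It depends on the coordinates and is far from necessary.

We find the exact condition. Stability can hold by accident and be lost under the slightest perturbation, so we ask for \emph{robust} stability: that of all time-periodic operators whose principal coefficients are close together with their first spatial derivatives, and whose lower order term is close. We prove
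\[
\text{robust finite codimension stability}\quad\Longleftrightarrow\quad\text{red-shift}
\]
Here red-shift means that no ray has bounded frequency when followed into the infinite past. Reiterer's hypothesis implies it. We also bound the number of derivatives needed for a given decay rate, with the optimal slope when multiplicities are constant.

The role of red-shift is well known for stationary black holes \cite{DR}. There Vasy \cite{Va} and Warnick \cite{Wa} obtain discrete spectrum in half-planes that grow with the regularity. For particular self-similar solutions, stability in high Sobolev spaces is well developed, see for instance \cite{DM}. Essential spectral radii have been computed from smooth bicharacteristic flows in \cite{KT}, \cite{Sh}. On the side of instability, rays with growing frequency are the mechanism behind the examples in \cite{PR}, \cite{CR} for wave equations and the results in \cite{RR} for transport equations. In our setting there is no flow, since rays can branch. Moreover we must disprove stability for smooth data, which allows any loss of derivatives. Geometric optics on bounded time intervals cannot do that.

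\subsection*{Intuition}

If a wave packet loses frequency at the rate $|\Lambda|$, its $H^s$ norm gains a factor $e^{-s|\Lambda|t}$. For large $s$ this outweighs every lower order term, and only low frequencies can grow.

If red-shift fails, a small perturbation creates a periodic ray along which the frequency grows. A wave that stays on this ray has a $k$-th derivative growing at a rate proportional to $k$. Finitely many modes cannot produce this. The difficulty is to keep the wave on the ray. It tends to spread, it splits where characteristic speeds cross, and the ray may lie in the boundary.

\subsection*{Outline}

The assumptions and theorems are in Sections \ref{sec:aa} and \ref{sec:main}. Section \ref{sec:rays} collects properties of rays. Section \ref{sec:stab} proves that red-shift is sufficient, using semiclassical measures. Section \ref{sec:instab} proves that it is necessary, and contains most of the work.

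Several tools are borrowed. Generalized bicharacteristics for symmetric systems go back to Ivrii \cite{Iv}. Lemma \ref{lemma:prop} is a set-valued version of a propagation result in \cite{BDL}, proved by proximal aiming \cite{CLSW}. We use Gaussian beams \cite{Ra}, and a subharmonicity argument in the spirit of Herman \cite{He}. For the splitting of wave packets at crossings, which we have to suppress, see \cite{Ha}.

\section{Examples and counterexamples}

The red-shift condition \RS\ and its exponent $\Lambda$ are defined in Section \ref{sec:aa}.

\begin{example}
Let $\op=\p_t+a(x)\p_x$ on $[-1,1]$, with $a'(0)>0$ and $xa(x)>0$ for $x\neq0$. Then \RS\ holds, with $\Lambda=-a'(0)$. The hypothesis of \cite{Re} requires $a'>0$ everywhere.
\end{example}

\begin{example}
Suppose the characteristic set is the null cone of a time-periodic Lorentzian metric for which the slices $t=\text{const}$ are spacelike. Rays are null geodesics, and their affine length is comparable to $\int\dd t/|\xi|$, where $\xi$ is the frequency. By Lemma \ref{lemma:open}, \RS\ holds if and only if all null geodesics of the periodic metric are past incomplete.
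\end{example}

\begin{counterexample}[stable but not robustly]
The operator $\p_t+1$ is stable and violates \RS. For $\p_t+\eps(x^3-x)\p_x+1$ with $\eps>0$, the solution with data $x^k$ has $\p_x^ku(t,0)=k!\,e^{(k\eps-1)t}$, and finite codimension stability fails.
\end{counterexample}

One might hope that \RS\ is equivalent to stability for all lower order terms, the principal part being fixed. This is false.

\begin{counterexample}[stable for every lower order term]\label{cex:cross}
Set
\[
a_\pm=x\pm\varphi(x)\sin(mt),\qquad \varphi(x)=\tfrac{\pi}{4}-\tfrac15\sin(10x+5)
\]
For a large integer $m$, the operator $\p_t+\diag(a_+,a_-)\p_x+B$ violates \RS. It is nevertheless finite codimension stable for every smooth periodic matrix $B$. See Lemma \ref{lemma:cex}.
\end{counterexample}

\section{Abstract assumptions}\label{sec:aa}

Let $\ball\subset\R^n$ be the closed unit ball, $n\geq1$, and write $t=x^0$. The index $i$ runs over $0,\ldots,n$ and $a$ over $1,\ldots,n$. Let $\cD$ be the set of operators
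\[
\op=A^i\p_i+B
\]
on $\R\times\ball$ that satisfy:
\begin{itemize}
\item[\textbf{(i)}] $A^i,B$ are smooth complex $N\times N$ matrices, periodic in $t$ with some period $T_0\in2\pi\N$. The $A^i$ are Hermitian and $A^0>0$.
\item[\textbf{(ii)}] $x_aA^a\geq0$ when $|x|=1$.
\end{itemize}
These are the first two assumptions of \cite{Re}, except that we admit all multiples of $2\pi$ as periods. The distance between two operators is
\[
\sup_{\R\times\ball}\Big(\sum_i|A^i-A'^i|+\sum_{i,a}|\p_a(A^i-A'^i)|+|B-B'|\Big)
\]

Set $H(t,x,\xi)=\xi_aA^a$ and $P=\tau A^0+H$. A \emph{ray} is a continuous curve
\[
t\mapsto(x,\tau,\xi)\in\ball\times\R\times(\R^n\setminus0)
\]
with $(x,\xi)$ locally Lipschitz, such that for almost every $t$ there is a Hermitian matrix $\rho\geq0$ with
\begin{equation}\label{eq:ray}
P\rho=0,\qquad\tr(\rho A^0)=1,\qquad\dot x^a=\tr(\rho A^a),\qquad\dot\xi_a=-\tr(\rho\,\p_aP)
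\end{equation}
The red-shift condition is:
\begin{itemize}
\item[\RS] On every ray defined for $-\infty<t\leq0$, the frequency $\xi$ is unbounded.
\end{itemize}
Let $\Lambda$ be the infimum of all $\lambda$ for which there is a $C$ such that $|\xi(t')|\leq Ce^{\lambda(t'-t)}|\xi(t)|$ for all rays and all $t\leq t'$. We will see that \RS\ is equivalent to $\Lambda<0$. Neither involves $B$, which enters through the best constants $\beta_\pm$ in
\[
\beta_-A^0\leq K\leq\beta_+A^0,\qquad K=\tfrac12(\p_iA^i-B-B^\dagger)
\]

\emph{Informal discussion.} We say that $\op$ has constant multiplicities if the roots $\tau$ of $\det P$ have locally constant multiplicities for $\xi\neq0$. The rays are then the usual bicharacteristics. In general a ray may change or mix polarizations where roots meet, but it cannot jump between distinct roots. Like Hamilton's equations, rays are invariant under time-dependent changes of the spatial coordinates.

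\section{Main theorems}\label{sec:main}

Let $H^s=H^s(\ball,\C^N)$, $s\geq0$, be the space of restrictions from $\R^n$, with the quotient norm $\|\cdot\|_s$. To solve $\op u=0$, extend coefficients and data to $\R^n$, solve there, and restrict. By (ii), solutions satisfy the energy inequality
\begin{equation}\label{eq:energy}
\frac{\dd}{\dd t}\int_\ball u^\dagger A^0u\;\leq\;2\int_\ball u^\dagger Ku+2\RE\int_\ball u^\dagger\op u
\end{equation}
so forward in time the result is independent of the extensions. This gives solution operators $U(t,t')$ on $H^s$ for $t\geq t'$, of norm at most $C_se^{C_s(t-t')}$. Set $\mon=U(T_0,0)$ and
\[
(\ret f)(t)=\int_{-\infty}^tU(t,t')\,(A^0)^{-1}f(t')\,\dd t'
\]
Let $\mathcal S$ be the space of smooth $f:\R\times\ball\to\C^N$ all of whose derivatives decay faster than any exponential as $t\to\pm\infty$. We call $\op$ \emph{finite codimension stable} if there is a finite-rank linear map $\fr$ from $\mathcal S$ to the smooth solutions of $\op u=0$ such that, for every $f\in\mathcal S$, each derivative of $(\ret-\fr)f$ decays exponentially as $t\to+\infty$, uniformly in $x$.

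\begin{theorem}[Robust finite codimension stability]\label{theorem:main}
For $\op\in\cD$ the following are equivalent:
\begin{itemize}
\item[\textup{(a)}] $\op$ satisfies \RS.
\item[\textup{(b)}] All operators in some neighborhood of $\op$ in $\cD$ are finite codimension stable.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 6.1]{Re}. Indeed, $\mathcal S$ contains the spaces of sources used there, and assumption (iii) of \cite{Re} implies \RS\ by Lemma \ref{lemma:lyap}. Assumption (iv) of \cite{Re} is not used.

Define $\omega(s)$ by letting $e^{\omega(s)T_0}$ be the essential spectral radius of $\mon$ on $H^s$. Thus $\omega(s)<0$ expresses finite codimension stability in $H^s$, without loss of derivatives.

\begin{theorem}\label{theorem:ess}
For all $\op\in\cD$ and $s>0$ we have $\omega(s)\leq\beta_++s\Lambda$. If $\op$ has constant multiplicities, then also $\omega(s)\geq\beta_-+s\Lambda$.
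\end{theorem}

Since one can choose $B$ with $K=0$, we get:

\begin{corollary}\label{cor:const}
A principal part with constant multiplicities satisfies \RS\ if and only if for every $B$ there is an $s>0$ with $\omega(s)<0$.
\end{corollary}

The next theorem is a quantitative form of the finite regularity statement sketched in \cite[Remark 7.4]{Re}.

\begin{theorem}\label{theorem:exp}
Assume \RS. Let $\gamma\in\R$ and $s_0>0$ satisfy $\beta_++s_0\Lambda<\gamma$. There are $\gamma'<\gamma$ and a finite-rank operator $\fr$ such that
\[
\|(\ret f-\fr f)(t)\|_s=O(e^{\gamma't})\qquad\text{as }t\to+\infty
\]
whenever $s\geq s_0$ and $\int e^{c|t|}\|f(t)\|_s\,\dd t<\infty$ for all $c$. The image of $\fr$ is spanned by solutions of $\op u=0$ of the form $e^{zt}$ times a polynomial in $t$ with smooth periodic coefficients, where $\RE z\geq\gamma$.
\end{theorem}

Replacing $\op$ by $(A^0)^{-1/2}\op(A^0)^{-1/2}$ changes neither the rays, nor $\beta_\pm$, nor $\omega(s)$, nor the two properties in Theorem \ref{theorem:main}. In Sections \ref{sec:stab} and \ref{sec:instab} we therefore take $A^0=1$.

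\section{Lemmas on rays}\label{sec:rays}

Along rays, $|\tau|\leq C|\xi|$, $|\dot x|\leq C$ and $|\dot\xi|\leq C|\xi|$. The definition of rays and the next lemma also apply to an extension of $\op$ to $\R\times\R^n$.

\begin{lemma}\label{lemma:closure}
Let $\op_j\to\op$. Every sequence of rays of $\op_j$ on $[0,T]$, with $x_j(0)$ bounded and $|\xi_j(0)|=1$, has a subsequence that converges uniformly to a ray of $\op$.
\end{lemma}

\begin{proof}
A subsequence of $(x_j,\xi_j)$ converges uniformly to some $(x,\xi)$ with $\xi\neq0$. Fix $t_0$, and small disjoint neighborhoods of the roots $\tau$ of $\det P$ over $(t_0,x(t_0),\xi(t_0))$. For $t$ near $t_0$ and $j$ large, $\tau_j(t)$ lies in their union, hence by continuity in just one of them. So the $\tau_j$ are equicontinuous, and we may assume that they converge.

The set of velocities allowed by \eqref{eq:ray} is compact and convex, and it depends upon the point and the operator upper semicontinuously. For $t$ near $t_0$ and $j$ large, $(\dot x_j,\dot\xi_j)$ therefore lies in a small convex neighborhood of the set belonging to the limit point at $t_0$. So do the difference quotients of $(x,\xi)$. This gives \eqref{eq:ray} wherever $(x,\xi)$ is differentiable.
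\end{proof}

\begin{lemma}\label{lemma:open}
\RS\ is equivalent to $\Lambda<0$, and it defines an open subset of $\cD$.
\end{lemma}

\begin{proof}
Clearly $\Lambda<0$ implies \RS. Assume \RS. There is a $k$ such that every ray on $[-kT_0,0]$ has $|\xi(-jT_0)|\geq2|\xi(0)|$ for some $1\leq j\leq k$. Otherwise Lemma \ref{lemma:closure} and a diagonal argument would give a ray on $(-\infty,0]$ with bounded $\xi$. Iterating gives $\Lambda\leq-(\log2)/(kT_0)$.

Now choose $T\in T_0\N$ such that $|\xi(T)|\leq\frac14|\xi(0)|$ for all rays. For all $\op'$ close to $\op$, the same holds with $\frac12$, by Lemma \ref{lemma:closure}. The time translates of $\op'$ by multiples of $T$ are equally close to $\op$. Hence $\op'$ has $\Lambda<0$.
\end{proof}

Write $\zeta=(\tau,\xi)$ and $\{P,G\}=A^i\p_iG-(\p_iP)\p_{\zeta_i}G$ for scalar functions $G(t,x,\zeta)$.

\begin{lemma}\label{lemma:lyap}
Let $G>0$ be smooth for $\zeta\neq0$, periodic in $t$, and homogeneous of degree two in $\zeta$. Suppose $v^\dagger\{P,G\}v<0$ whenever $Pv=0$ with $v,\zeta\neq0$. Then \RS\ holds. Assumption \textup{(iii)} of \cite{Re} implies this hypothesis with $G=|\zeta|^2$.
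\end{lemma}

\begin{proof}
Along a ray, $\tau$ is a continuous selection from finitely many locally Lipschitz functions, so it is locally Lipschitz. Let $\Pi(t)$ be the orthogonal projection onto $\ker P(t)$. Almost every $t_0$ is a point of differentiability and a limit of other points $t_j$ at which $\Pi$ has the same rank. Then $\Pi(t_j)\to\Pi(t_0)$ and $\Pi(t_j)(P(t_j)-P(t_0))\Pi(t_0)=0$. Hence $\tr(\rho\dot P)=0$ almost everywhere, which by \eqref{eq:ray} means $\dot\tau=-\tr(\rho\,\p_tP)$. By compactness, $\dot G=\tr(\rho\{P,G\})\leq-cG$ with $c>0$. So $\Lambda<0$.

Assumption (iii) of \cite{Re} asks for $c>0$ and matrices $\Xi^i$ such that
\[
\tfrac12\,w_i^\dagger\big(c\,\p_iA^j+c\,\p_jA^i+A^i\Xi^j+(\Xi^i)^\dagger A^j\big)w_j\geq\textstyle\sum_i|w_i|^2
\]
for all $w_0,\ldots,w_n\in\C^N$. For $w_i=\zeta_iv$ with $Pv=0$, the left side equals $-\frac c2v^\dagger\{P,|\zeta|^2\}v$.
\end{proof}

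\begin{lemma}\label{lemma:inv}
A ray of an extension of $\op$ that is in $\ball$ at some time is in $\ball$ at all earlier times. The same holds for the open ball.
\end{lemma}

\begin{proof}
By (ii), the function $d=|x|^2-1$ satisfies $\dot d\geq-C|d|$. Apply Gronwall's inequality.
\end{proof}

\section{Finite codimension stability}\label{sec:stab}

Let $A^0=1$ and fix $\beta>\beta_+$. Extend $\op$ smoothly and periodically to $\R\times\R^n$, with Hermitian $A^a$ that vanish for large $|x|$, with $B$ constant there, and with $K\leq\beta$. Let $\widetilde U(t)$ be the solution operator of the extension from time $0$ to time $t$.

Let $u_h$, $h\to0$, be solutions on $\R\times\R^n$ with $u_h(0)$ and $h\nabla u_h(0)$ bounded in $L^2$. Then $u_h$ and $h\nabla_{t,x}u_h$ are bounded in $L^2$ on bounded time intervals. We use the basic properties of semiclassical measures \cite{GMMP}, and write $b^w$ for the semiclassical Weyl quantization. Along a subsequence,
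\[
\langle u_h,b^wu_h\rangle\to\int\tr(b\rho)\,\dd\nu
\]
for all matrix symbols $b\in C_c^\infty(T^*\R^{1+n})$. Here $\nu\geq0$ is a Radon measure, $\rho\geq0$ and $\tr\rho=1$. We have $\op=\frac ihP^w+B-\frac12\p_aA^a$. It follows that $P\rho=0$ almost everywhere, and commuting with a scalar symbol $b$ gives
\begin{equation}\label{eq:transport}
\int\big(\cX b+2\tr(K\rho)\,b\big)\,\dd\nu=0,\qquad\cX b=\tr(\rho\{P,b\})
\end{equation}
For scalar $b(x,\xi)\in C_c^\infty$, the commutator $[\op,b^w]$ is uniformly bounded on $L^2(\R^n)$. So $t\mapsto\langle u_h(t),b^wu_h(t)\rangle$ is uniformly Lipschitz. Along a further subsequence, each $u_h(t)$ has a scalar semiclassical measure $\nu_t$, weakly continuous in $t$. Since $h\p_tu_h$ is bounded, $\dd t\,\nu_t$ is the image of $\nu$ under the projection that forgets $\tau$.

\begin{lemma}\label{lemma:prop}
For every $t_0$, the projection of $\supp\nu\cap\{t=t_0\}$ is $\supp\nu_{t_0}$. Every point of $\supp\nu$ with $\xi\neq0$ lies on a ray that is defined for all $t$ and contained in $\supp\nu$.
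\end{lemma}

\begin{proof}
Let $\Sigma=\supp\nu$. The projection contains $\supp\nu_{t_0}$, because $\nu_t$ is continuous and $|\tau|\leq C|\xi|$ on $\Sigma$. Conversely, suppose $\nu_{t_0}$ vanishes within distance $\eps$ of $(x_0,\xi_0)$. Put
\[
b=\phi\big(\eps-C|t-t_0|-|(x,\xi)-(x_0,\xi_0)|\big)
\]
where $\phi$ is smooth and nondecreasing, vanishes exactly on $(-\infty,0]$, and is constant on $[\eps/2,\infty)$. For large $C$ we have $(t-t_0)\cX b\leq0$. By \eqref{eq:transport} and Gronwall's inequality, $\nu_t(b)=0$ for $t$ near $t_0$. This proves the first claim.

For $z\in\Sigma$, let $\cF(z)$ be the set of vectors $\cX$ as in \eqref{eq:transport}, where $\rho\geq0$ ranges over all matrices with $P\rho=0$ and $\tr\rho=1$. It is nonempty, compact, convex and upper semicontinuous in $z$. Its elements have $t$-component $1$ and size at most $C(1+|z|)$.

Let $z$ be any point and $z'$ a nearest point of $\Sigma$. We claim that some $\cX\in\cF(z')$ is orthogonal to $z-z'$. The function
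\[
f(y)=|z'-z|^2-|y-z|^2-|y-z'|^2
\]
satisfies $f\leq-|y-z'|^2$ on $\Sigma$, and $\nabla f(z')=2(z-z')$. If the claim fails, then $\cX f$ has a fixed sign and $|\cX f|\geq c>0$, $\nu$-almost everywhere near $z'$. Insert the $C^1$ function $(f+\eps)_+^2$ into \eqref{eq:transport}. For small $\eps$ we get
\[
2c\int(f+\eps)_+\,\dd\nu\leq C\eps\int(f+\eps)_+\,\dd\nu
\]
The integral is positive since $z'\in\Sigma$, a contradiction.

Starting at $z_0\in\Sigma$, define $z_{j+1}=z_j\pm\eps\cX_j$, with $\cX_j$ given by the claim for $z_j$. Then $\dist(z_{j+1},\Sigma)^2\leq\dist(z_j,\Sigma)^2+\eps^2|\cX_j|^2$. On bounded time intervals these polygons are uniformly Lipschitz and stay within $O(\eps^{1/2})$ of $\Sigma$. A limit as $\eps\to0$ lies in $\Sigma$, and it is a ray by the last part of the proof of Lemma \ref{lemma:closure}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:ess}, upper bound]
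Let $\lambda>\Lambda$ and $T\in T_0\N$. By Lemmas \ref{lemma:closure} and \ref{lemma:inv} there is a cutoff $0\leq\chi\leq1$ in $C_c^\infty(\R^n)$, equal to $1$ on $\ball$, such that every ray with $x(T)\in\supp\chi$ has $|\xi(T)|\leq G|\xi(0)|$. Here $G=Ce^{\lambda T}$, with $C$ independent of $T$.

Let $\Delta_j$ be the Fourier projection onto $2^j\leq|\xi|<2^{j+1}$ for $j\geq1$, and onto $|\xi|<2$ for $j=0$. Use the equivalent norm $(\sum4^{js}\|\Delta_ju\|_{L^2}^2)^{1/2}$ on $H^s(\R^n)$, and write
\[
\chi\widetilde U(T)=\sum_{m\in\mathbb Z}W_m,\qquad W_m=\sum_j\Delta_{j+m}\,\chi\widetilde U(T)\,\Delta_j
\]
The norm of $W_m$ is $2^{ms}$ times the supremum of the $L^2$ norms of its terms. Hence $\|W_m\|\leq2^{ms}e^{\beta T}$. Boundedness of $\widetilde U(T)$ on $H^{s\pm1}(\R^n)$ also gives $\|W_m\|\leq C_T2^{-|m|}$, so the sum over $m$ converges in norm.

Each term of $W_m$ is compact. If their norms do not tend to zero, there are solutions $u_h$ as above, with $h=2^{-j}$, such that $\supp\nu_0\subset\{|\xi|\leq2\}$ and $\supp\nu_T$ contains a point with $x\in\supp\chi$ and $|\xi|\geq2^{m-1}$. Lemma \ref{lemma:prop} then gives $2^m\leq4G$. So $W_m$ is compact for $2^m>4G$. Composing with extension and restriction,
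\[
\|U(T,0)\|_{\text{ess}}\leq C_s\sum_{2^m\leq4G}2^{ms}e^{\beta T}\leq C_s'\,e^{(\beta+s\lambda)T}
\]
with constants independent of $T$. Let $T\to\infty$, then $\lambda\to\Lambda$ and $\beta\to\beta_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:ess}, lower bound]
Each eigenvalue $e$ of $H$ and its projection $\Pi$ are now smooth, and $\Pi(\dd H)\Pi=(\dd e)\Pi$. So rays are Hamiltonian trajectories of the eigenvalues. By Lemma \ref{lemma:inv}, every ray on $[0,T]$ is a limit of rays in the open ball. Take one of the latter, a unit vector $v$ in the image of $\Pi$ at its initial point, and
\[
u_h(0)=h^{-n/4}\phi\big(h^{-1/2}(x-x(0))\big)\,e^{ix\cdot\xi(0)/h}\,v
\]
with $\phi\in C_c^\infty$ of $L^2$ norm one. Then $\nu_0$ is a point mass. By Lemma \ref{lemma:prop} and uniqueness of trajectories, $\nu$ is carried by the ray in a neighborhood of the ray. There it has the form $m(t)\,\dd t$, and $\dot m\geq2\beta_-m$ by \eqref{eq:transport}.

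We have $m(t)=\lim\langle u_h(t),(b\Pi)^wu_h(t)\rangle$ for a cutoff $b(t,x,\xi)$ around the ray. These functions are uniformly Lipschitz in $t$, since $b\Pi$ commutes with $H$. So $m(0)=1$ and $m(T)\geq e^{2\beta_-T}$. As $h^su_h(0)$ tends to zero weakly in $H^s$, and $x(T)$ is an interior point,
\[
\|U(T,0)\|_{\text{ess}}\geq\limsup_{h\to0}\frac{\|u_h(T)\|_s}{\|u_h(0)\|_s}\geq e^{\beta_-T}\frac{|\xi(T)|^s}{|\xi(0)|^s}
\]
The supremum of $|\xi(T)|/|\xi(0)|$ over all rays is submultiplicative in $T\in T_0\N$, hence at least $e^{\Lambda T}$. Let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:exp}]
We use only that $\omega(s)\leq\gamma_0<\gamma$ for all $s$ in an unbounded set of exponents. For $|\mu|>e^{\gamma_0T_0}$, the resolvent $(\mu-\mon)^{-1}$ is meromorphic on each of these $H^s$, with polar parts of finite rank. The resolvents for two exponents agree on the smaller space for large $\mu$, hence for all these $\mu$. So do the spectral projections $\Pi$ for $|\mu|\geq e^{\gamma T_0}$. By density, the poles and the finite-dimensional image $E$ of $\Pi$ are independent of $s$. Thus $E\subset C^\infty(\ball)$, and there is one $\gamma'<\gamma$ such that $\mon^k(1-\Pi)=O(e^{\gamma'kT_0})$ on every $H^s$. Set
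\[
f_j=\int_{(j-1)T_0}^{jT_0}U(jT_0,t)f(t)\,\dd t
\]
Let $\fr f$ be the solution of $\op u=0$ whose value at $t=kT_0$, $k\in\mathbb Z$, is $\sum_{j\in\mathbb Z}(\mon|_E)^{k-j}\Pi f_j$. The Jordan form of $\mon|_E$ gives the stated form. Finally
\[
(\ret f-\fr f)(kT_0)=\sum_{j\leq k}\mon^{k-j}(1-\Pi)f_j-\sum_{j>k}(\mon|_E)^{k-j}\Pi f_j
\]
This is $O(e^{\gamma'kT_0})$, since $f_j$ decays faster than any exponential. Duhamel's formula covers the intermediate times.
\end{proof}

Take $\gamma=0$, use Sobolev embedding, and obtain time derivatives from the equation. Together with Lemma \ref{lemma:open}, this proves (a)$\Rightarrow$(b) in Theorem \ref{theorem:main}.

\begin{lemma}\label{lemma:cex}
The claims in Counterexample \ref{cex:cross} hold.
\end{lemma}

\begin{proof}
Since $0<\varphi<1$, (ii) holds. Solutions of $\dot x=x+\varphi(x)|\sin mt|$ give rays, because they switch branches only where $a_+=a_-$. The averaged field $x+\frac2\pi\varphi$ has a zero at $-\frac12$, with derivative $1-\frac4\pi<0$. As $m\to\infty$, the time $2\pi$ map converges in $C^1$ to that of the averaged field. So there is an attracting periodic orbit. Along it $\xi\to0$ in the past, and \RS\ fails.

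Each of $a_\pm$ averages to $x$, so both scalar operators $\p_t+a_\pm\p_x$ have $\Lambda<0$ for large $m$. Let $U_0$ be the solution operator with the off-diagonal part $B_1$ of $B$ removed. Theorem \ref{theorem:ess} gives $\omega(k)\to-\infty$ for $U_0$. The nonzero entries of $\int_0^tU_0(t,t')B_1U_0(t',0)\,\dd t'$ have the form
\[
u\mapsto\int_0^tc(t',x)\,u(\Psi(t',x))\,\dd t'
\]
Here $\Psi$ follows one of the two flows back to time $t'$ and the other from there to time $0$. So $\p_{t'}\Psi\neq0$ unless $\sin mt'=0$. Smoothly cut out small neighborhoods of these times and of $0,t$. This changes the operator by a small amount in norm, and integration by parts in $t'$ shows that the rest maps $H^k$ to $H^{k+1}$. The operator is thus compact on $H^k$, $k\in\N$. Duhamel's formula and Gronwall's inequality, applied to a weakly null sequence of data, show that $U(t,0)-U_0(t,0)$ is compact. Hence $\omega(k)\to-\infty$ for $U$, and the proof of Theorem \ref{theorem:exp} applies.
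\end{proof}

\section{Instability without red-shift}\label{sec:instab}

We now prove (b)$\Rightarrow$(a). The following consequence of stability is the one we will violate. The point is that $\mu$ does not depend on $k$.

\begin{lemma}\label{lemma:growth}
If $\op\in\cD$ is finite codimension stable, there is a $\mu\geq0$ with the following property. For every $k$ there are $m\geq1$ and $C$ such that
\[
\|U(t,0)u\|_{C^k}\leq Ce^{\mu t}\|u\|_{C^m}\qquad\text{for all }t\geq0,\ u\in C^\infty(\ball)
\]
\end{lemma}

\begin{proof}
Let $E_0\subset C^\infty(\ball)$ be the $\mon$-invariant space of data whose solution is bounded in every $C^k$ for $t\geq0$. Let $\chi(t)$ vanish for $t\leq1$ and equal $1$ for $t\geq2$. The kernel of the finite-rank map $u\mapsto\fr\op(\chi\,U(\cdot,0)u)$ lies in $E_0$, so $E_0$ has finite codimension. Let $\pi$ be the characteristic polynomial of $\mon$ on $C^\infty/E_0$. Then $\pi(\mon)u\in E_0$ for all $u$. Thus $\mon^ju$ solves a fixed scalar recurrence whose right side is bounded in every $C^k$. It follows that $\|U(t,0)u\|_{C^k}=O(e^{\mu t})$, with $\mu$ determined by the roots of $\pi$. Apply the uniform boundedness principle on the Fr\'echet space $C^\infty(\ball)$.
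\end{proof}

From now on $A^0=1$ and \RS\ fails.

\subsection*{A periodic ray with growing frequency}

For $z=(x,\eta)$ with $|\eta|=1$, and orthonormal $v,v'\in\C^N$, set
\begin{align*}
\kappa(t,z,v)&=-\eta\cdot v^\dagger(\nabla_xH)v\\
\cV(t,z,v)&=\big(v^\dagger Av,\;-v^\dagger(\nabla_xH)v-\kappa\eta\big)\\
I(t,z,v,v')&=\IM\textstyle\sum_a(v^\dagger A^av')\,(v'^\dagger(\p_aH)v)
\end{align*}
where $A=(A^1,\ldots,A^n)$ and $H=H(t,x,\eta)$. Along a ray put $\eta=\xi/|\xi|$ and $e=-\tau/|\xi|$. Then \eqref{eq:ray} says that $(\dot z,\frac{\dd}{\dd t}\log|\xi|)$ is a convex combination of the vectors $(\cV,\kappa)$ with $Hv=ev$. The quantity $I$ will be the obstruction to passing a crossing without splitting.

\begin{lemma}\label{lemma:alt}
At least one of the following holds.
\begin{itemize}
\item[\textup{(I)}] Arbitrarily close to $\op$ there are operators in $\cD$ that violate \RS, have $A^0=1$, and satisfy $x_aA^a>0$ on the boundary.
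\item[\textup{(II)}] For every $T\in T_0\N$ there is a ray on $[0,T]$ with $|x|=1$, $\eta=-x$, $e=0$ and $|\xi(T)|\geq|\xi(0)|$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend $\op$, and let $r=1-|x|$ and $\cN=H(t,x,\nabla r)$. On the unit sphere $\cN\leq0$. Let $\mathcal K$ be the compact set of $(t\bmod T_0,x,v)$ with $|x|=|v|=1$ and $\cN v=0$, and put $\eta=-x$ there. At such a point $v^\dagger Av$ is tangent to the sphere. The restriction of $v^\dagger\cN v$ to the sphere has a maximum there, so $\nabla(v^\dagger\cN v)=-\kappa\nabla r$. This gives
\begin{equation}\label{eq:tangent}
\cV=(v^\dagger Av,-v^\dagger Av)\qquad\text{on }\mathcal K
\end{equation}

Suppose there is a smooth periodic function $w$ on $\R\times\text{(sphere)}$ with
\[
\kappa+(\p_t+v^\dagger Av\cdot\nabla)w<0\qquad\text{on }\mathcal K
\]
Extend $w$ constantly in the radial direction. Then
\[
e^wP(\dd(re^{-w}))=\cN|_{r=0}+rE+O(r^2)
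\]
where the Hermitian matrix $E$ is positive definite on the kernel of $\cN|_{r=0}$. By compactness, the right side is negative definite for small $r<0$. So the boundary of $\{|x|\leq1+\eps e^w\}$ is strictly outflowing for small $\eps>0$. Map this region to $\R\times\ball$ by a periodic change of spatial coordinates close to the identity. All old rays survive, and (I) follows.

If there is no such $w$, the Hahn--Banach theorem gives a probability measure on $\mathcal K$ for which $\kappa$ has nonnegative integral, and $(\p_t+v^\dagger Av\cdot\nabla)w$ has integral zero for all $w$. Let $\rho(t,x)$ and $\bar\kappa(t,x)$ be the conditional means of $vv^\dagger$ and $\kappa$. The $(t,x)$-marginal is a periodic solution of the continuity equation with velocity $\tr(\rho A)$. The superposition principle \cite[Lemma 8.1.2, Theorem 8.2.1]{AGS} says that a family of probability measures solving a continuity equation with bounded Borel velocity consists, for almost all times, of the marginals of a probability measure on integral curves. Hence some integral curve on the sphere has $\cN\rho=0$ almost everywhere and $\int_0^T\bar\kappa\,\dd t\geq0$. By \eqref{eq:tangent} it gives a ray as in (II).
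\end{proof}

In case (I), we replace $\op$ by one of the nearby operators.

\begin{lemma}\label{lemma:closing}
There are operators in $\cD$ with $A^0=1$, depending on a parameter $\delta$ and converging to $\op$ as $\delta\to0$, as follows. Each has some period $T$ and a ray
\[
x(t),\qquad\xi(t)=e^{L(t)}\eta(t),\qquad\rho(t)=v(t)v(t)^\dagger,\qquad L(t)=\textstyle\int_0^t\ell
\]
where $x,\eta,v,\ell$ are smooth and $T$-periodic, and $\lambda=L(T)/T>0$. Put $Q_0=P/|\xi|$ along the ray.
\begin{itemize}
\item In case \textup{(I)}, $|x(t)|<1$. The determinant of $Q_0$ on $v^\perp$ has only simple zeros $t_j$. If $v'$ spans $\ker Q_0(t_j)\cap v^\perp$, then $I(t_j,z,v,v')\to0$ as $\delta\to0$, uniformly in $j$.
\item In case \textup{(II)}, $|x(t)|=1$ and $\eta=-x(t)$. For some $c>0$,
\begin{equation}\label{eq:strict}
x_aA^a\geq c\,\big((1-vv^\dagger)+|x-x(t)|^2\big)\qquad\text{when }|x|=1
\end{equation}
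\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal M$ be $\R^n\times S^{n-1}$ in case (I), and $\{(x,-x):|x|=1\}$ in case (II). For every $k$ there is a ray on $[0,kT_0]$ with $z\in\mathcal M$ along which $\log|\xi|$ increases by at least $-C$. In case (I), take a piece of a ray violating \RS\ that omits the last period. Strict outflow keeps it at a fixed distance from the sphere. Below, $O(\delta)$ and $o(1)$ are uniform in $t$ and $T$.

\emph{Step 1: an almost closed ray.} Partition the compact set of possible $(z,e)$ into $J$ sets of diameter at most $\delta$. Starting at time $0$, go to the last multiple of $T_0$ at which the ray is in the same set, advance one period, and repeat. No set is used twice. Thus, apart from at most $J$ periods, $[0,kT_0]$ consists of intervals on which $(z,e)$ returns to within $\delta$ of its initial value. For large $k$, the mean growth rate of $\log|\xi|$ is at least $-\delta$ on one of them. Translate it to $[0,T]$.

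\emph{Step 2: a single polarization.} Cut $[0,T]$ into very short intervals. On each, the mean of $(\dot z,\frac{\dd}{\dd t}\log|\xi|)$ is a finite convex combination of vectors $(\cV,\kappa)(t',z(t'),v)$, with $t'$ in the interval and $(H-e)v=0$ at $t'$. Subdivide according to the weights. This defines a step function $v(t)$ with
\begin{equation}\label{eq:weak}
\begin{gathered}
(H-e)v=O(\delta),\qquad z(t)-z(0)-\int_0^t\cV=O(\delta)\quad(0\leq t\leq T)\\
\frac1T\int_0^T\kappa\geq-O(\delta)
\end{gathered}
\end{equation}
Change $(z,e)$ by $O(\delta)$ on $[T-1,T]$ to make it continuous and periodic. A sublevel set of $|(H-e)v|$ on the unit sphere of $\C^N$ is path connected, since it deforms into the unit sphere of the lowest eigenspace of $(H-e)^2$. So the jumps of $v$, including the one at $T\sim0$, can be bridged in very short times. After smoothing, $z\in\mathcal M$, $e$ and $v$ are smooth and periodic, and \eqref{eq:weak} still holds. Let $Q_0$ be the compression of $H-e$ to $v^\perp$. Then
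\begin{equation}\label{eq:Q0}
Q_0v=0,\qquad Q_0-(H-e)=O(\delta)
\end{equation}

\emph{Step 3: crossings, in case \textup{(I)}.} In a periodic unitary frame of $v^\perp$, add a small generic constant Hermitian matrix to $Q_0$. By transversality, the determinant on $v^\perp$ then has only simple zeros $t_j$. The kernel of $Q_0(t_j)$ in $\C^N$ is two-dimensional. Exchanging $v$ and $v'$ changes the sign of $I$, and the set of orthonormal bases of this kernel is connected. Hence one of them has $I=0$.

Choose unitary matrices $\mathcal U(t)$ that act only on this kernel, equal $1$ outside a very short interval around $t_j$, and map $v(t_j)$ to the first vector of that basis at $t=t_j$. Replace $(Q_0,v)$ by $(\mathcal UQ_0\mathcal U^\dagger,\mathcal Uv)$. Since $\mathcal U$ commutes with $Q_0(t_j)$, both \eqref{eq:weak} and \eqref{eq:Q0} persist.

\emph{Step 4: an exact ray.} Replace $z(t)$ by the nearest point projection to $\mathcal M$ of the smooth periodic curve
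\[
z(0)+\int_0^t\cV-\frac tT\int_0^T\cV
\]
This moves $z$ by $O(\delta)$. The vector $\cV$ is tangent to $\mathcal M$ up to $o(1)$; in case (II) use \eqref{eq:tangent} and compactness. So now $\dot z=\cV+o(1)$ pointwise. Choose $\ell=\kappa+O(\delta)$ with positive mean. Add to $A^a$ the matrix
\[
\eta^a\big(Q_0+e-H(t,x(t),\eta)\big)+c^a(t)+\eta^a\,c'(t)\cdot(x-x(t))
\]
The real vectors $c,c'=o(1)$ are determined by requiring $\dot x=v^\dagger Av$ and $\dot\eta+\ell\eta=-v^\dagger(\nabla_xH)v$ for the new coefficients. Along the curve, the new $H$ equals $Q_0$ plus a scalar. So we have the required ray. In case (I), strict outflow persists for small $\delta$, and we are done.

\emph{Step 5: restoring \textup{(ii)}, in case \textup{(II)}.} Let $\eps=o(1)$ be a positive bound for the perturbation, which is affine in $x$. Put $\sigma=\eps^{1/2}$ and $d=|x-x(t)|$. On the sphere, the new $\cN=-x_aA^a$ satisfies $\cN\leq C\eps$. The ray equations show that $\cN v$ and the tangential gradient of $v^\dagger\cN v$ vanish at $x(t)$. So $|\cN v|\leq Cd$ and $|v^\dagger\cN v|\leq Cd^2$. By Cauchy--Schwarz,
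\[
\cN-\tfrac\sigma2(1-vv^\dagger)\leq C'\min(\eps,d^2/\sigma)
\]
Add to $A^a$ the matrix
\[
x^a\Big(\sigma(1-vv^\dagger)+\frac{3C'\eps\,d^2}{\eps\sigma+d^2}\Big)
\]
Its size, including first spatial derivatives, is $O(\eps^{1/4})$. It preserves the ray and gives \eqref{eq:strict}.
\end{proof}

Write $\op$ for such an operator. If $N=1$, we are already done. The solution with data $(\xi(0)\cdot(x-x(0)))^k$ has the leading Taylor term
\[
e^{-\int_0^tB(t',x(t'))\dd t'}\big(\xi(t)\cdot(x-x(t))\big)^k
\]
at $x(t)$. For large $k$ this violates the bound in Lemma \ref{lemma:growth}. So let $N\geq2$.

\subsection*{Coordinates along the ray}

Choose periodic orthogonal matrices $O(t)$ with first column $\eta(t)$. In case (I), define $(r,y)\in\R\times\R^{n-1}$ by $x=x(t)+O(t)(r,y)$. In case (II), near the ray, let $r=1-|x|$ and let $y$ be the last $n-1$ components of $O(t)^Tx$. Use a periodic unitary frame of $\C^N$ with first vector $e_1=v(t)$, and split $\C^N=\C\oplus\C^{N-1}$, with block indices $1$ and $\perp$. Then
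\[
\op=\p_t+\cN\p_r+A^b\p_b+B,\qquad\p_b=\p/\p y_b
\]
The ray equations say that, at $r=y=0$,
\begin{equation}\label{eq:nf}
\cN=\diag(0,Q),\quad A^be_1=(0,p_b),\quad(\p_b\cN)e_1=(0,q_b),\quad\p_r\cN_{11}=-\ell
\end{equation}
Let $p,q$ be the matrices with columns $p_b,q_b$. Define real matrices $\Gamma_{bb'}=\p_{b'}A^b_{11}$ and $S_{bb'}=\p_b\p_{b'}\cN_{11}$ at $r=y=0$. All are periodic in $t$. If $n=1$, everything involving $y$ is void. Below, $\RE$ and $\IM$ act entrywise, and $\Sym E=\frac12(E+E^T)$.

For a complex symmetric matrix $M(t)$, a complex matrix $W(t)$ and $h>0$, put
\[
\theta=r+\tfrac12y\cdot My,\qquad V=(1,Wy),\qquad g(t)=he^{-L(t)}
\]
Fix $f(R)=\int\phi(\sigma)e^{i\sigma R}\dd\sigma$, where $\phi\in C_c^\infty((1,2))$ is nonnegative and not zero. Then
\begin{equation}\label{eq:wkb}
\begin{gathered}
\op\big(f(\theta/g)V\big)=g^{-1}f'(\theta/g)\,\cQ V+f(\theta/g)\,\op V\\
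\cQ=\ell\theta+\p_t\theta+\cN+(My)_bA^b
\end{gathered}
\end{equation}
Write $O_j$ for $O((|r|+|y|^2)^{j/2})$. Taylor expansion and \eqref{eq:nf} give
\begin{equation}\label{eq:taylor}
\begin{gathered}
\cQ V=\big(\tfrac12y\cdot\cR y+O_3,\;(QW+q+pM)y+O_2\big)\\
\cR=\dot M+\ell M+S+M\Gamma+\Gamma^TM+2\Sym\big((q^\dagger+Mp^\dagger)W\big)
\end{gathered}
\end{equation}
We therefore seek smooth $T$-periodic solutions of
\begin{equation}\label{eq:riccati}
QW+q+pM=0,\qquad\cR=0
\end{equation}

\subsection*{Rays in the interior}

\begin{lemma}\label{lemma:focus}
In case \textup{(I)}, after a further perturbation that tends to zero with $\delta$, there is a solution of \eqref{eq:riccati} with $\IM M>0$. Moreover, with $Z=\Gamma+2\RE(p^\dagger W)$, the equation $\dot y=Zy$ has monodromy $e^{-\lambda T/2}$ times the identity.
\end{lemma}

\begin{proof}
Small changes of $p$ and $q$ are made by adding to $A^b$ and $\cN$ small off-diagonal Hermitian matrices, constant and linear in $y$ respectively. They do not affect $Q$, $\Gamma$, $\ell$ or strict outflow.

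\emph{Step 1: passing the crossings.} At $t_j$, consider the rows $\hat p=v'^\dagger p$ and $\hat q=v'^\dagger q$. They are bounded independently of $\delta$, and $\IM\sum_b\overline{\hat p_b}\,\hat q_b=I=o(1)$. If this number is zero, the real and imaginary parts of $(\hat p,\hat q)$ span an isotropic subspace of $\R^{2(n-1)}$. It lies in a Lagrangian subspace, and graphs of symmetric matrices are dense among Lagrangian subspaces. By compactness, an $o(1)$ change of $p,q$ near $t_j$ therefore achieves $\hat q+\hat pX_j=0$ with $X_j$ real symmetric.

Choose a smooth periodic real symmetric $X(t)$ with $X(t_j)=X_j$, and set
\[
W=-Q^{-1}(q+pX)
\]
At $t_j$, the matrix $Q^{-1}$ has a simple pole whose residue is a multiple of $v'v'^\dagger$. So $W$ is smooth.

\emph{Step 2: focusing.} Away from the crossings,
\[
Z=\Gamma-2\RE(p^\dagger Q^{-1}q)+\mathcal C(p)X,\qquad\mathcal C(p)=-2\RE(p^\dagger Q^{-1}p)
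\]
Fix such a time $t_*$ and an eigenvector $w$ of $Q(t_*)$. For $c\in\R^{n-1}$,
\[
\mathcal C(p+wc^T)+\mathcal C(p-wc^T)-2\mathcal C(p)=-4(w^\dagger Q^{-1}w)\,cc^T
\]
So the products $\mathcal C(p')X'$, with $|p'-p(t_*)|<\delta$ and $X'$ real symmetric, span all real matrices. Hence every real matrix of positive determinant is a finite product of factors $\exp(\mathcal C(p')X')$.

Let $\Phi_*$ be the monodromy based at $t_*$, and factor $e^{-\lambda T/2}\Phi_*^{-1}$ in this way. Realize the factors on successive short intervals just after $t_*$. On each, set $p=p'$ and add to $X$ the matrix $X'$ times a nonnegative bump function of integral one. In between, interpolate $p$. As the total duration tends to zero, the monodromy tends to $e^{-\lambda T/2}$.

To get equality, append factors $\exp(s_iE_i)$, where the $E_i$ are of the form $\mathcal C(p')X'$ and are a basis of the matrices. The limiting monodromy is a local diffeomorphism as a function of $(s_i)$ near $0$, and the convergence is locally uniform in $(s_i)$. By Brouwer's theorem, the value $e^{-\lambda T/2}$ is attained for a small positive duration.

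\emph{Step 3: a complex phase.} Let $\Phi(t)$ be the fundamental matrix of $Z$, and put $Y=\eps e^{-L}(\Phi\Phi^T)^{-1}$ with $\eps>0$ very small. Then $Y>0$ is periodic and
\[
\dot Y+\ell Y+YZ+Z^TY=0
\]
Set $M=X+iY$, replace $q$ by $q-ipY$, and keep $W$. The first equation in \eqref{eq:riccati} holds. It gives $q^\dagger+Mp^\dagger=-W^\dagger Q+2iYp^\dagger$. Since $\Sym(W^\dagger QW)$ is real, $\IM\cR$ is the left side of the last display, which is zero.

Finally add to $\cN$ the real scalar $-\frac12(y\cdot\cR y)\,\chi((r,y)/\eps')$, where $\chi$ is a cutoff equal to $1$ near zero. This has size $O(\eps')$, including first spatial derivatives. It replaces $S$ by $S-\cR$.
\end{proof}

Let $\op_*$ be $\op$ with $B$ replaced by $B_*=\frac12(\p_r\cN+\p_bA^b)$, so that $K=0$.

\begin{lemma}\label{lemma:beam}
In case \textup{(I)}, for small $h$ there is a smooth $u$ on $[0,\infty)\times\ball$ with
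\[
C^{-1}\leq\|u(t)\|_0\leq C,\qquad\int_0^\infty\|\op_*u\|_0\,\dd t\leq Ch^{1/4},\qquad|\langle u(t),\psi\rangle|\leq C_k\,g(t)^k\|\psi\|_k
\]
for all $k\in\N$ and $\psi\in H^k$. The constants are independent of $t$ and $h$.
\end{lemma}

\begin{proof}
Use the variables $R=r/g$ and $y'=y/g^{1/2}$. Let $\mathcal Z$ be the space of smooth periodic families of Schwartz functions of $(R,y')$ whose Fourier transform in $R$ is supported in $[1,2]$. The operator $\p_R$ is bijective on $\mathcal Z$. Since $\IM M>0$, both $f(\theta/g)$ and $f'(\theta/g)$ lie in $\mathcal Z$. Error terms below are measured in $L^2(\dd R\,\dd y')$, over a fixed neighborhood of the ray.

The first component of $\op_*V$ at $r=y=0$ is $c(t)=\tr(p^\dagger W)+\frac12(\tr\Gamma-\ell)$. So $\RE c=\frac12(\tr Z-\ell)$, which has mean $-(n+1)\lambda/4$ by Lemma \ref{lemma:focus}. Hence
\[
\alpha(t)=h^{-(n+1)/4}e^{-\int_0^tc}
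\]
is comparable in modulus to $g^{-(n+1)/4}$. This compensates for $\dd r\,\dd y=g^{(n+1)/2}\dd R\,\dd y'$.

Let $u_0=f(\theta/g)V$. By \eqref{eq:wkb}, \eqref{eq:taylor} and \eqref{eq:riccati},
\[
(\op_*-c)u_0=(0,F)+O(g^{1/2})\qquad\text{with }F\in\mathcal Z
\]
Put
\[
u_1=-g\,\big(0,(Q+ig^{1/2})^{-1}\p_R^{-1}F\big)
\]
and $d(t)=g^{1/2}+\min(1,\dist(t,\{t_j\}))$. The zeros of $\det Q$ are simple. So the inverse matrix is $O(d^{-1})$ and its time derivative is $O(d^{-2})$. Consequently $u_1=O(g^{1/2})$ and
\[
(\op_*-c)u_1=-(0,F)+O(g^{1/2}/d)
\]
Let $u=\alpha\chi\,(u_0+u_1)$, where $\chi(r,y)$ is a fixed cutoff around the ray, supported in the open ball. The cutoff causes errors smaller than any power of $g$. This gives the bounds on $\|u\|_0$, and $\|\op_*u\|_0\leq Cg^{1/2}/d$. The integral of the latter over one period is $O(g^{1/2}|\log g|)$, and $g$ decreases geometrically from $h$. The last estimate follows from $k$ integrations by parts in $r$, since $\p_r^{-1}=g\,\p_R^{-1}$.
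\end{proof}

\begin{lemma}\label{lemma:caseI}
In case \textup{(I)}, there are arbitrarily small $w\in\C$ for which $\op_w=\op+w(B_*-B)$ is not finite codimension stable.
\end{lemma}

\begin{proof}
Fix a small $h$. Let $u_w$ solve $\op_wu_w=0$ with data $u(0)$, and consider the entire functions
\[
F_j(w)=\int_\ball u(jT)^\dagger\,u_w(jT)
\]
By \eqref{eq:energy}, $|F_j(w)|\leq Ce^{C(1+|w|)j}$. For $w=1$ the operator is $\op_*$, so \eqref{eq:energy} and Lemma \ref{lemma:beam} give $\|u_w(t)-u(t)\|_0\leq Ch^{1/4}$ for all $t\geq0$. Thus $|F_j(1)|$ is bounded below.

The subharmonic functions $j^{-1}\log|F_j|$ are therefore uniformly bounded above on the disk $|w-1|\leq2$, and their means over this disk are bounded below. If $\op_w$ is stable, Lemmas \ref{lemma:growth} and \ref{lemma:beam} give $|F_j(w)|\leq C_ke^{(\mu-k\lambda)jT}$ for every $k$. Then $j^{-1}\log|F_j(w)|\to-\infty$. By Fatou's lemma, this happens only on a null subset of the disk.
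\end{proof}

\subsection*{Rays in the boundary}

In case (II) we have $Q<0$ by \eqref{eq:strict}, so there are no crossings. On the other hand, (ii) prevents us from changing $S$ freely. We use a real phase and let the boundary localize the wave.

\begin{lemma}\label{lemma:kalman}
In case \textup{(II)}, after an arbitrarily small perturbation in $\cD$, there is a solution of \eqref{eq:riccati} with $M$ real and positive definite.
\end{lemma}

\begin{proof}
Changing the $A^b$ near the ray does not affect $\cN$, hence preserves \eqref{eq:strict}. By a small change of $p$ near $n-1$ distinct times, we arrange that no nonzero real solution of $\dot c=-\Gamma^Tc$ has $pc=0$ on all of $[0,T]$. Put
\begin{gather*}
E=\tfrac\ell2+\Gamma-2\RE(p^\dagger Q^{-1}q),\qquad\mathcal C=-2\RE(p^\dagger Q^{-1}p)\geq0\\
S_0=-S+2\RE(q^\dagger Q^{-1}q)
\end{gather*}
Testing \eqref{eq:strict} on the vector $(1,-Q^{-1}qy)$ at the point $(0,y)$ gives $S_0>0$. With $M=Y^{-1}$ real and $W=-Q^{-1}(q+pM)$, the equation $\cR=0$ becomes
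\[
\dot Y=EY+YE^T+\mathcal C-YS_0Y
\]
We use the standard monotonicity argument for Riccati equations. The solution with $Y(0)=0$ is nonnegative, and it is bounded for $t\geq0$ because $S_0>0$. The flow preserves the order of symmetric matrices. So $Y(t+jT)$ increases with $j$ to a periodic solution. This limit is positive definite if $Y(T)>0$.

Suppose $Y(T)c(T)=0$, and solve $\dot c=-(E-\frac12YS_0)^Tc$ on $[0,T]$. Then $c\cdot Yc$ has derivative $c\cdot\mathcal Cc\geq0$ and vanishes at both ends. So $Yc=0$ and $pc=0$ throughout. Hence $\dot c=-(\frac\ell2+\Gamma^T)c$, and $c=0$ by the choice of $p$.
\end{proof}

\begin{lemma}\label{lemma:caseII}
The operator in Lemma \ref{lemma:kalman} is not finite codimension stable.
\end{lemma}

\begin{proof}
Use the real function $\theta$ as a coordinate in place of $r$. Then \eqref{eq:nf} persists, with new $q$ and $S$, and \eqref{eq:riccati} holds with $M=0$. That is, $\frac12y\cdot Sy=(qy)^\dagger Q^{-1}qy$. Put $R=\theta/g$ and $y'=y/g^{1/2}$. Since $r\geq0$ in the ball and the original $M$ is positive definite,
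\begin{equation}\label{eq:lens}
|y'|^2\leq CR\qquad\text{in the ball, near the ray}
\end{equation}
In these variables $\op$ has the Taylor expansion
\[
g^{-1}\diag(0,Q)\p_R+g^{-1/2}D_1+D_2+g^{1/2}D_3+\cdots
\]
with coefficients periodic in $t$ and polynomial in $(R,y')$. Here $(D_1)_{11}=0$ and
\begin{gather*}
(D_1)_{\perp1}=(qy')\p_R+p_b\p_{y'_b},\qquad(D_1)_{1\perp}=(qy')^\dagger\p_R+p_b^\dagger\p_{y'_b}\\
(D_2)_{11}=\p_t+\big((\Gamma+\tfrac\ell2)y'\big)\cdot\nabla_{y'}+\tfrac12(y'\cdot Sy')\p_R+B_{11}
\end{gather*}
In $(D_2)_{11}-(D_1)_{1\perp}(Q\p_R)^{-1}(D_1)_{\perp1}$ the terms quadratic in $y'$ cancel. So this operator equals $\mathcal L+c(t)$, where
\[
\mathcal L=\p_t+(E'(t)y')\cdot\nabla_{y'}-p_b^\dagger Q^{-1}p_{b'}\,\p_{y'_b}\p_{y'_{b'}}\p_R^{-1}
\]
and $c,E'$ are periodic.

Let $\mathcal Z'$ consist of finite sums of products of a smooth periodic function of $t$, a polynomial in $(t,y')$, and a Schwartz function of $R$ with Fourier support in $[1,2]$. For each $j$, the operator $\mathcal L-j\ell/2$ maps $\mathcal Z'$ onto itself. Indeed, the last term of $\mathcal L$ lowers the degree in $y'$. Descending in this degree, one has to solve periodic linear systems of ordinary differential equations whose sources are polynomials in $t$ with periodic coefficients. By Floquet's theorem they have solutions of the same kind.

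We construct a formal solution
\[
e^{-\int_0^tc}\,\sum_{j\geq0}g^{j/2}(a_j,w_j),\qquad a_0=f(R),\quad w_0=0
\]
with entries in $\mathcal Z'$. The $\perp$ component of the equation determines $w_{j+1}$ as $-(Q\p_R)^{-1}(D_1)_{\perp1}a_j$ plus terms given by $a_0,\ldots,a_{j-1}$. The first component then prescribes $(\mathcal L-j\ell/2)a_j$ in terms of $a_0,\ldots,a_{j-1}$. For $j=0$ it reads $\mathcal La_0=0$, which is true. So all orders can be solved.

Let $C_0=\sup|c|$ and fix $k,m,J$. Truncate the series at a high order, and multiply by a fixed cutoff around the ray, to get a function $u$. By \eqref{eq:lens}, the elements of $\mathcal Z'$ decay rapidly in $(R,y')$ within the ball. Powers of $t$ are absorbed by $g^{1/2}\leq Ch^{1/2}e^{-\lambda t/2}$. For small $h$ and all $t\geq0$ we obtain
\[
\|u(0)\|_{C^m}\leq Ch^{-m},\qquad\|\op u(t)\|_{k+n}\leq Ce^{C_0t}h^J,\qquad\|u(t)\|_{C^k}\geq C^{-1}e^{(k\lambda-C_0)t}
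\]
For the last bound, evaluate $\p_\theta^ku$ on the ray and use $f^{(k)}(0)\neq0$. By Duhamel's formula and Sobolev embedding, $U(t,0)u(0)$ differs from $u(t)$ in $C^k$ by at most $Ce^{C_kt}h^J$. The rate $C_k$ is independent of $J$.

Suppose $\op$ is stable. Take $\mu$ from Lemma \ref{lemma:growth}, then $k$ with $k\lambda>C_0+\mu+1$, then the corresponding $m$, then $J\geq mC_k$. For a large time $t$ choose $h=e^{-t/m}$. This gives
\[
e^{(k\lambda-C_0)t}\leq Ce^{(\mu+1)t}+C
\]
which fails as $t\to\infty$.
\end{proof}

By Lemmas \ref{lemma:caseI} and \ref{lemma:caseII}, and the argument for $N=1$, an operator violating \RS\ is a limit of operators in $\cD$ that are not finite codimension stable. This completes the proof of Theorem \ref{theorem:main}.

\section{Remarks}

\begin{remark}
Lemma \ref{lemma:lyap} allows one to verify \RS\ without computing rays. Taking for $G$ the squared norm of any periodic Riemannian metric gives a coordinate-free hypothesis of the kind suggested in \cite[Remark 7.2]{Re}.
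\end{remark}

\begin{remark}
The unstable operators in Section \ref{sec:instab} are smooth. Their period may be a large multiple of the original one, and we do not control the time derivatives or second spatial derivatives of the perturbation. We have not proved (b)$\Rightarrow$(a) for perturbations of one fixed period, or for finer topologies. With our method, a fixed period would require a closing lemma for rays in the sense of Pugh.
\end{remark}

\begin{remark}
Corollary \ref{cor:const} needs no perturbation of the principal part, but it concerns stability without loss of derivatives. We do not know whether it remains true for the notion with smooth data. Counterexample \ref{cex:cross} shows that, for either notion, the assumption of constant multiplicities cannot be dropped.
\end{remark}

\end{document}
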